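\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\ee}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\uR}{\underline{R}}
\newcommand{\oR}{\overline{R}}
\newcommand{\udmu}{\underline{d}_\mu}
\newcommand{\odmu}{\overline{d}_\mu}

\begin{document}
\title[Recurrence rate and dimension under rapid mixing]{Recurrence rate and dimension under rapid mixing: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saussol proved that recurrence rates and pointwise dimensions coincide for piecewise Lipschitz systems with positive entropy and super-polynomial local decay of correlations. We give a short, self-contained proof of the full theorem. Earlier proofs treat early and late returns separately. Here both are excluded by one Borel--Cantelli estimate, which needs no regularity of the measure.
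\end{abstract}

\maketitle

\section{Introduction}

\subsection{Decay of correlations}

Let $X$ be a Borel subset of $\RR^D$ and let $f\colon X\to X$ be a measurable map preserving a Borel probability measure $\mu$. We use the distance $d(x,y)=\max_j|x_j-y_j|$ and write $B(z,r)=\{y\in X\colon d(y,z)<r\}$ for $z\in\RR^D$. The theorems below are unaffected by a bi-Lipschitz change of distance, so they also cover the Euclidean distance and compact Riemannian manifolds. For a bounded Lipschitz function we put $\|\phi\|=\sup|\phi|+\mathrm{Lip}(\phi)$.

\begin{definition}\label{def:decay}
The local decay of correlations is super-polynomial if $X$ is partitioned, modulo $\mu$, into open sets $V_i$ such that
\begin{equation}\label{eq:decay}
\left|\int \phi\circ f^n\,\psi\,d\mu-\int\phi\,d\mu\int\psi\,d\mu\right|\le\|\phi\|\,\|\psi\|\,\theta^i_n
\end{equation}
for all bounded Lipschitz $\phi,\psi$ supported in $V_i$, where $n^p\theta_n^i\to0$ for every $i$ and every $p>0$.\footnote{The arXiv version of \cite{sa} prints $\theta^i_n/n^p$. The condition intended and used there is the one above.}
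\end{definition}

The usual global notion corresponds to the partition $\{X\}$. It holds for many systems with some hyperbolicity; see \cite{ba,yo}.

\subsection{Recurrence rate and dimensions}

Let $\tau_r(x)=\inf\{n\ge1\colon d(f^nx,x)<r\}$. The lower recurrence rate and the lower pointwise dimension at $x$ are
\[
\uR(x)=\liminf_{r\to0}\frac{\log\tau_r(x)}{\log(1/r)}
\quad\text{and}\quad
\udmu(x)=\liminf_{r\to0}\frac{\log\mu(B(x,r))}{\log r}.
\]
The upper limits are denoted by $\oR(x)$ and $\odmu(x)$. By monotonicity in $r$, all four can be computed along any geometric sequence of radii.

After the work of Boshernitzan \cite{bo} and of Ornstein and Weiss \cite{ow}, Barreira and Saussol \cite{bs} compared these quantities in an arbitrary system.

\begin{proposition}\label{pro:upper}
We have $\uR\le\udmu$ and $\oR\le\odmu$ $\mu$-a.e.
\end{proposition}

We include a proof. Like the earlier ones it rests on Kac's inequality \cite{kac}. The only covering fact needed, here or later, is that for $s>0$ the balls $B(z,s)$, $z\in s\Z^D$, cover $X$, and that
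\begin{equation}\label{eq:grid}
\sum_{z\in s\Z^D}\mu(B(z,2s))\le4^D,
\end{equation}
because no point lies in more than $4^D$ of the balls $B(z,2s)$.

\begin{proof}
For a measurable set $A$ let $\tau_A(x)=\inf\{n\ge1\colon f^nx\in A\}$. The set $\{\tau_A>n+1\}$ is the preimage of $\{\tau_A>n\}\setminus A$, so
\[
\mu(A\cap\{\tau_A>n\})=\mu(\tau_A>n)-\mu(\tau_A>n+1).
\]
Summing over $n\ge0$ gives Kac's inequality $\int_A\tau_A\,d\mu\le1$.

If $x\in B(z,s)$, then $\tau_{2s}(x)\le\tau_{B(z,s)}(x)$ and $B(x,s)\subset B(z,2s)$. Hence \eqref{eq:grid} gives
\[
\int\tau_{2s}(x)\,\mu(B(x,s))\,d\mu(x)\le4^D.
\]
The series $\sum_k k^{-2}\tau_{2^{1-k}}(x)\,\mu(B(x,2^{-k}))$ thus has finite integral and converges a.e. So for a.e.\ $x$ we have $\tau_{2^{1-k}}(x)\le k^2/\mu(B(x,2^{-k}))<\infty$ for all large $k$. Take logarithms and divide by $k\log2$.
\end{proof}

\subsection{Statement of the results}

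We write $\cA(x)$ for the element of a partition $\cA$ that contains $x$.

\begin{definition}\label{def:lip}
The map $f$ is piecewise Lipschitz with finite average Lipschitz exponent if there is a partition $\cA$, modulo $\mu$, into open sets such that
\begin{itemize}
\item[(i)] $f$ is $L_f(A)$-Lipschitz on each $A\in\cA$, and $\sum_A\mu(A)\log^+L_f(A)<\infty$;
\item[(ii)] the function $\sigma(x)=d(x,X\setminus\cA(x))$ satisfies $\mu(\sigma<\ee)\le c\,\ee^a$ for some $a,c>0$ and all $\ee>0$.
\end{itemize}
\end{definition}

In \cite{sa}, where $X$ is a Euclidean space, (ii) is imposed on the distance from $x$ to $\bigcup_A\partial A$. That distance is at most $\sigma(x)$, so the maps of \cite{sa} are included. A Lipschitz map corresponds to $\cA=\{X\}$ and $\sigma=\infty$.

Our purpose is to give a simple proof of the main theorem of \cite{sa}.

\begin{theorem}[Saussol]\label{thm:main}
Suppose that $h_\mu(f)>0$, that $f$ is Lipschitz or piecewise Lipschitz with finite average Lipschitz exponent, and that the local decay of correlations is super-polynomial. Then
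\[
\uR=\udmu\quad\text{and}\quad\oR=\odmu\quad\mu\text{-a.e.}
\]
\end{theorem}

The original proof fixes a radius $r$ and splits time in two. Returns before time $r^{-\delta}$ are excluded by the Ornstein--Weiss theorem. Returns between $r^{-\delta}$ and $\mu(B(x,r))^{-1+\ee}$ are excluded by mixing, on a set where the measures of balls satisfy uniform upper, lower and almost doubling bounds. The last of these bounds is the weak diametric regularity of \cite{bs}. Rousseau and Saussol \cite{rs} later showed that, where $\udmu>0$, mixing excludes the early returns too. They keep the two ranges of time and run a Borel--Cantelli argument for each, both times with the three uniform bounds.

We fix the time $n$ instead, and ask how much mass is closer to $x$ than $f^nx$ is. If $f^nx$ were independent of $x$, and $\mu$ gave no mass to spheres, this mass would be uniformly distributed on $[0,1]$. It would then eventually exceed $n^{-\alpha}$, for any $\alpha>1$. This point of view is not new. Kirsebom, Kunde and Persson \cite[Theorem~C]{kkp} prove such a statement for interval maps with summable correlations for $L^1$ against $BV$, and Persson \cite{pe} deduces from it a lower bound on return times. Rodriguez Sponheimer \cite{ro} treats Lipschitz observables by freezing the center of the ball on small cells; see also \cite{pr}. He assumes exponential mixing and uniform power bounds on the measures of balls and of thin annuli, none of which is available in Theorem~\ref{thm:main}.

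Our observation is that no assumption on the geometry of $\mu$ is needed if the radius $d(f^nx,x)$ is increased by $3n^{-K}$ (Lemma~\ref{lem:key}). This margin lets us place the Lipschitz cut-off \emph{inside} a ball of small measure, so we never estimate an annulus or a doubling ratio. Where $\udmu>0$, the resulting inequality itself shows that the margin is negligible for large $K$, and it remains to put $n=\tau_r(x)$. The splitting of time, the uniform bounds and weak diametric regularity all disappear.

This argument occupies Section~\ref{sec:rapid}. In Section~\ref{sec:nonzero} we check that $\udmu>0$ a.e.\ under the hypotheses of Theorem~\ref{thm:main}. From ergodic theory we quote only the theorems of Birkhoff and Shannon--McMillan--Breiman and two basic properties of entropy.

\section{Rapid mixing prevents close returns}\label{sec:rapid}

For global decay of correlations, the next theorem is essentially the case of the identity observable in \cite{rs}. By Proposition~\ref{pro:upper} it contains \cite[Theorem~8]{sa}, which gives the same conclusion on $\{\uR>0\}$.

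\begin{theorem}\label{thm:core}
If the local decay of correlations is super-polynomial, then $\uR=\udmu$ and $\oR=\odmu$ $\mu$-a.e.\ on $\{\udmu>0\}$.
\end{theorem}

\begin{proof}
Almost every $x$ has finite return times and satisfies Lemma~\ref{lem:key} below for all rational $\alpha>1$ and $K>0$. Take such an $x$ with $\udmu(x)>0$. Fix $\alpha$ and choose $K>\alpha/\udmu(x)$, so that $\mu(B(x,4n^{-K}))\le n^{-\alpha}$ for large $n$. Then \eqref{eq:key} forces $d(f^nx,x)>n^{-K}$ for large $n$.

This has two consequences. First, $x$ is not periodic, so $\tau_r(x)\to\infty$ as $r\to0$. Second, \eqref{eq:key} now gives $\mu(B(x,4d(f^nx,x)))>n^{-\alpha}$ for large $n$. Taking $n=\tau_r(x)$ we obtain
\[
\mu(B(x,4r))>\tau_r(x)^{-\alpha}\quad\text{for all small }r.
\]
Hence $\alpha\uR(x)\ge\udmu(x)$ and $\alpha\oR(x)\ge\odmu(x)$. Let $\alpha\to1$ and apply Proposition~\ref{pro:upper}.
\end{proof}

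\begin{lemma}\label{lem:key}
Suppose that the local decay of correlations is super-polynomial, and let $\alpha>1$ and $K>0$. For $\mu$-a.e.\ $x$ and all sufficiently large $n$,
\begin{equation}\label{eq:key}
\mu\bigl(B(x,\,d(f^nx,x)+3n^{-K})\bigr)>n^{-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Up to a null set, $X$ is covered by countably many balls $U=B(w,\eta)$ such that $\mu(U)>0$ and $B(w,5\eta)$ lies in some $V_i$. Fix one of them, and let $E_n$ be the set of $x\in U$ for which \eqref{eq:key} fails. By the Borel--Cantelli lemma it suffices to show that $\sum_n\mu(E_n)<\infty$.

Put $s=n^{-K}$, with $n$ so large that $s\le\eta$ and $n^{-\alpha}<\mu(U)$. Consider the points $z\in s\Z^D$ for which $B(z,s)$ meets $U$. They satisfy $d(z,w)<2\eta$, so there are at most $(5\eta/s)^D$ of them. For such a $z$ let
\[
\rho=\max\{u\ge0\colon\mu(B(z,u))\le n^{-\alpha}\}.
\]
The maximum exists and is less than $3\eta$, because $u\mapsto\mu(B(z,u))$ is left continuous and $B(z,3\eta)\supset U$.

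Let $x\in E_n\cap B(z,s)$ and $\ell=d(f^nx,x)$. The ball $B(z,\ell+2s)$ is contained in $B(x,\ell+3s)$, whose measure is at most $n^{-\alpha}$. Therefore $\ell+2s\le\rho$, and $d(f^nx,z)<\ell+s\le\rho-s$. We have shown that
\[
E_n\cap B(z,s)\subset B(z,s)\cap f^{-n}B(z,\rho-s).
\]

The functions $\psi_u(y)=\min\{1,(u-d(y,z))^+/s\}$ satisfy
\[
1_{B(z,u-s)}\le\psi_u\le1_{B(z,u)}\quad\text{and}\quad\|\psi_u\|\le2/s,
\]
and for $u\le3\eta$ they are supported in $B(w,5\eta)\subset V_i$. So by \eqref{eq:decay},
\[
\mu(E_n\cap B(z,s))\le\int\psi_\rho\circ f^n\,\psi_{2s}\,d\mu\le n^{-\alpha}\mu(B(z,2s))+4s^{-2}\theta^i_n.
\]
Summing over $z$ and using \eqref{eq:grid} gives
\[
\mu(E_n)\le4^Dn^{-\alpha}+4(5\eta)^Dn^{K(D+2)}\theta^i_n,
\]
which is summable.
\end{proof}

\begin{remark}
For a given $K$ the lemma uses only that $\sum_nn^{K(D+2)}\theta_n^i<\infty$ for each $i$. So if $\theta^i_n=O(n^{-p})$ for each $i$, with a fixed $p>1$, the same proof gives the conclusion of Theorem~\ref{thm:core} a.e.\ on $\{\udmu>(D+2)/(p-1)\}$.
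\end{remark}

\section{Non-zero dimension}\label{sec:nonzero}

For a partition $\xi$ put $\xi^n=\bigvee_{k=0}^{n-1}f^{-k}\xi$. As in \cite{sa}, we look for a partition of positive entropy such that $\xi^n(x)$ contains a ball around $x$ whose radius is only exponentially small. In \cite{sa} it is built from a family of balls with carefully selected radii. It turns out that one hyperplane is enough.

\subsection{Coding by two symbols}

Let $\xi_{j,t}$ be the partition of $X$ into $\{x_j<t\}$ and $\{x_j\ge t\}$.

\begin{lemma}\label{lem:cut}
If $h_\mu(f)>0$, there are $j$ and $t$ such that $h_\mu(f,\xi_{j,t})>0$ and $x\mapsto\log^+(1/|x_j-t|)$ is $\mu$-integrable.
\end{lemma}

\begin{proof}
For every $x$ we have $\int_\RR\log^+(1/|x_j-t|)\,dt=2$. By Fubini's theorem, the integrability holds for all $j$ and Lebesgue-a.e.\ $t$. Take a countable dense set of such $t$ and list the corresponding partitions as $\zeta_1,\zeta_2,\dots$ Together they generate the Borel $\sigma$-algebra. Entropy is continuous along an increasing generating sequence of finite partitions, and is subadditive \cite[Theorems~4.22 and~4.12]{wa}, so
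\[
0<h_\mu(f)=\lim_{m\to\infty}h_\mu(f,\zeta_1\vee\dots\vee\zeta_m)\le\sum_mh_\mu(f,\zeta_m).
\]
Some term of the sum is therefore positive.
\end{proof}

\subsection{From entropy to dimension}

The Shannon--McMillan--Breiman theorem \cite[Section~9.3]{vo} states that $-\frac1n\log\mu(\xi^n(x))\to h_\mu(f,\xi)$ a.e.\ when $\mu$ is ergodic and $\xi$ is finite. We combine it with a variable radius whose logarithm is integrable, a device familiar from Ma\~n\'e's proof of Pesin's formula \cite{ma}.

\begin{lemma}\label{lem:dim}
If $\mu$ is ergodic, $h_\mu(f)>0$ and $f$ satisfies Definition~\ref{def:lip}, then $\udmu>0$ $\mu$-a.e.
\end{lemma}

\begin{proof}
Take $\xi=\xi_{j,t}$ from Lemma~\ref{lem:cut} and set
\[
g(x)=\log^+L_f(\cA(x))+\log^+\frac1{\sigma(x)}+\log^+\frac1{|x_j-t|}.
\]
The three terms are integrable, by (i), (ii) and Lemma~\ref{lem:cut} respectively. If $d(x,y)<\e^{-g(x)}$, then $y\in\xi(x)\cap\cA(x)$, and so $d(fx,fy)\le\e^{g(x)}d(x,y)$.

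Fix $\chi>\int g\,d\mu$. By Birkhoff's theorem, for a.e.\ $x$ we have $\sum_{k<n}g(f^kx)\le\chi n$ for all large $n$. For such $n$ and $y\in B(x,\e^{-\chi n})$, induction on $k$ gives
\[
d(f^kx,f^ky)<\e^{-g(f^kx)-\dots-g(f^{n-1}x)}\le\e^{-g(f^kx)}\qquad(0\le k<n).
\]
Thus $B(x,\e^{-\chi n})\subset\xi^n(x)$, and the Shannon--McMillan--Breiman theorem yields $\udmu(x)\ge h_\mu(f,\xi)/\chi>0$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:core} and Lemma~\ref{lem:dim}, we only have to check that $\mu$ is ergodic. Let $\phi$ be a bounded Lipschitz function supported in some $V_i$. The limit $\phi^*$ of its Birkhoff averages is its orthogonal projection onto the invariant functions in $L^2(\mu)$. Averaging \eqref{eq:decay} over $n$ gives
\[
\int(\phi^*)^2\,d\mu=\int\phi^*\phi\,d\mu=\Bigl(\int\phi\,d\mu\Bigr)^2=\Bigl(\int\phi^*\,d\mu\Bigr)^2,
\]
so $\phi^*$ is constant. Such functions $\phi$ approximate the indicator of any compact subset of any $V_i$, so they span a dense subspace of $L^2(\mu)$. Hence every invariant function in $L^2(\mu)$ is constant.
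\end{proof}

\end{document}
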